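\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\To}{\Longrightarrow}
\numberwithin{equation}{section}

\begin{document}

\title[A bijection for alternating sign trapezoids]{A bijection between alternating sign trapezoids and column strict shifted plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a bijection between $(n,l)$-alternating sign trapezoids and column strict shifted plane partitions of class $l-1$ with at most $n$ parts in the top row, for all $n\ge1$ and $l\ge2$. It preserves five statistics: the three of Fischer, the number of $-1$'s and the inversion number. Such a bijection was known only for plane partitions with one row. We also obtain a bijection between alternating sign triangles and alternating sign matrices that preserves the number of $-1$'s and the inversion number. Both bijections use the involution principle. Each is obtained by iterating an explicit map that can be computed in polynomial time.
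\end{abstract}

\maketitle

\section{Introduction}

Four families are known to be counted by $\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$: alternating sign matrices, descending plane partitions, totally symmetric self-complementary plane partitions and alternating sign triangles. Explaining these coincidences by bijections has been a central problem since the work of Mills, Robbins and Rumsey \cite{MRR}. Fischer and Konvalinka \cite{FK} related the first two families bijectively, using signed sets and the involution principle.

Alternating sign triangles were introduced by Ayyer, Behrend and Fischer \cite{ABF}. Fischer \cite{F} proved that the more general alternating sign trapezoids are equinumerous with the column strict shifted plane partitions of Andrews \cite{A}. She found three equidistributed statistics as a guide towards a bijection, and H\"ongesberg \cite{H1} added the number of $-1$'s. A bijection has been constructed for plane partitions with one row \cite{H2}. In this paper we treat an arbitrary number of rows.

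Let $n\ge1$ and $l\ge2$. An \emph{$(n,l)$-alternating sign trapezoid} has $n$ centered rows of lengths $2n+l-2,2n+l-4,\dots,l$, with entries in $\{0,1,-1\}$. All partial row sums (from the left) and all partial column sums (from the top) are $0$ or $1$. Every row has sum $1$, and each of the $l-2$ middle columns has sum $0$. A column with sum $1$ is a \emph{$1$-column}, and it is a \emph{$10$-column} if in addition its bottom entry is $0$. For a trapezoid $T$ we set
\begin{align*}
r(T)&=\#\text{ of $1$-columns among the $n$ leftmost columns},\\
p(T)&=\#\text{ of $10$-columns among the $n$ leftmost columns},\\
q(T)&=\#\text{ of $10$-columns among the $n$ rightmost columns},\\
\mu(T)&=\#\text{ of $-1$'s}.
\end{align*}
To define the \emph{inversion number} $\inv(T)$, pad $T$ with zeros to a rectangle and count the zeros at which the partial row sum and the partial column sum are both $1$. The same definition applies to alternating sign matrices and triangles. On permutation matrices it gives the usual number of inversions.

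A \emph{column strict shifted plane partition} $C=(C_{i,j})$ is a filling of a shifted Ferrers diagram with positive integers, weakly decreasing along rows and strictly decreasing down columns. It has \emph{class} $l-1$ if each row begins with its length plus $l-1$. For fixed $d\in\{1,\dots,l-1\}$ we set
\begin{align*}
r(C)&=\#\text{ of rows},\\
p_d(C)&=\#\text{ of parts with }C_{i,j}=j-i+d,\\
q(C)&=\#\text{ of parts equal to }1,\\
\mu_d(C)&=\#\text{ of parts with }2\le C_{i,j}\le j-i+l-1\text{ and }C_{i,j}\ne j-i+d,\\
\nu(C)&=\#\text{ of parts greater than $1$ that are not first in their row}.
\end{align*}

Any two sets of equal size can be matched by listing them, so we should say in which sense our bijections are explicit. Suppose that $\mathcal A,\mathcal B,\mathcal X$ are finite sets and that $\Psi:\mathcal A\sqcup\mathcal X\to\mathcal B\sqcup\mathcal X$ is a bijection. Starting in $\mathcal A$ and applying $\Psi$ until we reach $\mathcal B$ defines a bijection $\mathcal A\to\mathcal B$. We say that it has \emph{polynomial steps} if the elements of $\mathcal X$ are words of polynomial length and $\Psi,\Psi^{-1}$ are computable in polynomial time. Here polynomial means polynomial in $n$ and $l$.

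\begin{theo}\label{main}
Let $n\ge1$, $l\ge2$ and $1\le d\le l-1$. The construction in Sections~\ref{rules}--\ref{paths} is a bijection $T\mapsto C$, with polynomial steps, from $(n,l)$-alternating sign trapezoids to column strict shifted plane partitions of class $l-1$ with at most $n$ parts in the top row. It satisfies
$$
\bigl(r(T),p(T),q(T),\mu(T),\inv(T)\bigr)=\Bigl(r(C),p_d(C),q(C),\mu_d(C),\tbinom n2-\nu(C)\Bigr).
$$
\end{theo}

For example, let $n=l=3$ and $d=1$. The trapezoids with statistics $(1,1,0,1,1)$ are
$$
\begin{array}{ccccccc}0&0&0&1&0&0&0\\&0&1&-1&0&1&\\&&0&0&1&&\end{array}
\qquad\text{and}\qquad
\begin{array}{ccccccc}0&0&0&0&1&0&0\\&0&1&0&-1&1&\\&&0&0&1&&\end{array},
$$
and the plane partitions with these statistics are the single rows $5\,2\,2$ and $5\,3\,3$.

An \emph{alternating sign triangle} of order $n$ is an $(n-1,3)$-alternating sign trapezoid with a row consisting of a single $1$ appended at the bottom. Our second result gives a bijective proof of the theorem of \cite{ABF} that these are equinumerous with alternating sign matrices, also when the number of $-1$'s is prescribed.

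\begin{theo}\label{second}
The construction in Section~\ref{asm} is a bijection, with polynomial steps, between alternating sign triangles of order $n$ and $n\times n$ alternating sign matrices. It preserves the number of $-1$'s and the inversion number.
\end{theo}

The constructions do not use that the sets have the same size, and they never count or list these sets. They do rest on cancellation, and we prove no polynomial bound on the number of iterations of $\Psi$. A cancellation-free bijection is therefore not obtained here. We also do not treat the cases $l=1$ and $d=0$ of \cite{F}, in which the weights have signs.

The paper is organized as follows. Section~\ref{rules} sets up signed sets and four rules for transforming them. In Section~\ref{vertex} we take a trapezoid apart vertex by vertex and arrive at an antisymmetrizer. In Section~\ref{sum} we sum over the positions of the $1$-columns. Section~\ref{minors} turns the result into a sum of principal minors, which Section~\ref{paths} interprets as plane partitions. Section~\ref{asm} leads from alternating sign matrices to the same minors.

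We end the introduction with the relation to earlier work. The framework of Section~\ref{rules} is that of \cite{GM,FK}. The order of the steps follows \cite{F}. For $V=1$, the generating function identities behind Proposition~\ref{p1}, Lemma~\ref{little} and Proposition~\ref{p2} are equivalent to identities in \cite{F0,F,H1}. The proofs given there use an operator formula, divisions by Vandermonde products and the Cauchy determinant. We replace these by a local relation of Bethe ansatz type, the factorization \eqref{key}, and a single Vandermonde determinant in homogeneous coordinates. Further equidistributed statistics, obtained from the six-vertex model, were announced by Behrend and Fischer (see \cite{F}). Schlosser's preprint \cite{S} proposes a bijection between alternating sign matrices and descending plane partitions, and is not used here.

\section{Signed sets and four rules}\label{rules}

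A \emph{signed set} $\mathcal S=\mathcal S^+\sqcup\mathcal S^-$ is a set whose elements carry a sign and a weight. The weight is a monomial in the parameters $M,P,Q,V$ and the variables $u_1,\dots,u_n$. \emph{Degree} always means degree in the variables, and there are finitely many elements of each degree.

We read algebraic expressions as signed sets. A monomial is a singleton, a sum is a disjoint union, a product is a Cartesian product, and a minus sign reverses all signs. If all elements of $f$ have positive degree, then $(1-f)^{-1}$ is the set of finite sequences of elements of $f$. A determinant is its Leibniz expansion. Expanding or reordering a product only renames its elements.

A \emph{sijection} from $\mathcal S$ to $\mathcal T$ is a weight-preserving bijection $\mathcal S^+\sqcup\mathcal T^-\to\mathcal T^+\sqcup\mathcal S^-$. For instance, if $\mathcal T\subseteq\mathcal S$, a sign-reversing and weight-preserving involution on $\mathcal S\setminus\mathcal T$ gives a sijection. We write $\mathcal S\To\mathcal T$ if a chain of sijections from $\mathcal S$ to $\mathcal T$ has been specified. Chains can be reversed, added, multiplied by a fixed signed set, and restricted to prescribed weights. Consequently, signed sets may be substituted for the indeterminates in a chain between two polynomials.

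\begin{lem}\label{compose}
Let $\mathcal S_0,\dots,\mathcal S_m$ be a chain of finite signed sets in which $\mathcal S_0$ and $\mathcal S_m$ have only positive elements, and let $\mathcal X=\bigsqcup_t\mathcal S_t^-$. Applying the $m$ sijections in turn gives a weight-preserving bijection $\Psi:\mathcal S_0\sqcup\mathcal X\to\mathcal S_m\sqcup\mathcal X$.
\end{lem}

\begin{proof}
The sijection from $\mathcal S_t$ to $\mathcal S_{t+1}$, extended by the identity, maps $\mathcal S_t^+\sqcup\bigsqcup_{s\ne t}\mathcal S_s^-$ bijectively onto $\mathcal S_{t+1}^+\sqcup\bigsqcup_{s\ne t+1}\mathcal S_s^-$.
\end{proof}

For a signed set $f$, let $\langle f\rangle$ consist of those elements whose exponents of $u_1,\dots,u_n$ form a permutation of $0,1,\dots,n-1$. We multiply the sign of such an element by the sign of this permutation, and delete the variables from its weight. Thus $\langle f\rangle$ is a finite signed set that represents the coefficient of $u_2u_3^2\cdots u_n^{n-1}$ in the antisymmetrization of $f$.

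We call $f$ \emph{symmetric} in some of the variables if their permutations act on the elements of $f$, permuting the exponents and preserving the signs and the parameters. In all our applications the action is visible from the expression for $f$.

\smallskip\noindent\textbf{Rule A (identities of bounded size).}
We have $(1-f)(1-f)^{-1}\To1$. Indeed, the negative element $(a,(a_1,\dots,a_k))$ cancels against $(1,(a,a_1,\dots,a_k))$. More generally, every identity between two fixed rational expressions gives a chain of bounded length. We clear the denominators by the preceding involution, innermost first, and are left with an identity between two fixed polynomials. On each side we cancel equal monomials of opposite sign, and we match the remaining terms, always in the order in which they are written.

\smallskip\noindent\textbf{Rule B (antisymmetry).}
Renaming the variables by a permutation $\pi$ multiplies $\langle f\rangle$ by $\sgn\pi$. If $f$ is symmetric in $u_i$ and $u_j$, then their transposition is a sign-reversing involution on $\langle f\rangle$, so that $\langle f\rangle\To\emptyset$.

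\smallskip\noindent\textbf{Rule C (symmetric factors).}
Let $G$ be symmetric in all of $u_1,\dots,u_n$, and let $G^0$ consist of its elements that do not involve these variables. Then
$$\langle fG\rangle\To\langle fG^0\rangle.$$
To see this, take $(a,b)\in\langle fG\rangle$ with $b\notin G^0$. The degree of $a$ is less than $\binom n2$, so two variables have the same exponent in $a$. Choose the first such pair and apply its transposition to $b$. This is a sign-reversing involution. The rule remains valid if $G$ involves a further variable $t$ that is afterwards set equal to some $u_i$, because we can count the power of $t$ as part of $a$.

\smallskip\noindent\textbf{Rule D (Vandermonde).}
We have
$$
\prod_{1\le i<j\le s}(a_ib_j-b_ia_j)\To\det_{1\le i\le s,\ 0\le k\le s-1}\bigl(a_i^{s-1-k}b_i^k\bigr).
$$
As in Gessel's proof \cite{G}, the terms on the left are tournaments, and the score of $i$ is the exponent of $b_i$. If two vertices have equal scores, we exchange the labels of the first such pair. This keeps the weight and reverses the sign. The remaining tournaments are transitive, and they are the terms on the right.

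\section{From trapezoids to an antisymmetrizer}\label{vertex}

Fix $r$, and let $\mathcal T_r$ be the set of $(n,l)$-alternating sign trapezoids with $r(T)=r$, weighted by $M^{\mu}P^{p}Q^{q}V^{\inv}$.

We regard the entries as vertices of a grid and cut the trapezoid along the vertical line after column $n$, which we call the \emph{center line}. In either half, $(e,c)$ denotes the vertex in row $e\in\{0,\dots,n-1\}$, counted from the bottom, and in column $c\ge1$, counted from the center line. The \emph{boundary vertex} of row $e$ is $(e,e+1)$ in the left half and $(e,e+l-1)$ in the right half.

Mark a vertical edge if the entries above it sum to $1$. Mark a horizontal edge if the entries on its outer side sum to $1$. Each edge crossing the center line is considered separately in the two halves. In each half the marked edges form edge-disjoint paths, whose steps go upwards or towards the center line. If two paths meet at a vertex, we let them touch without crossing.

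The paths start at the boundary vertices of the $1$-columns, so there are $r$ paths on the left and $n-r$ on the right. They end on the center line, and exactly one path ends in each row. Conversely, every such family of paths determines a trapezoid.

To describe the weight, put
$$(A,B)=(V,1)\text{ in the left half},\qquad(A,B)=(1,V)\text{ in the right half}.$$
A non-boundary vertex has weight $A$ if it lies on two paths. If it lies on one path, it has weight $M$ when the path arrives horizontally and leaves upwards, and weight $B$ when the path passes through vertically. All other non-boundary vertices have weight $1$. A path whose first step is vertical has an extra factor $P$ on the left and $QV$ on the right. Finally, a right path starting in row $e$ has the factor $V^e$, which accounts for the padded zeros below its starting point.

For a variable $v$ we define
\begin{gather*}
X(v)=1+Mv,\qquad z(v)=\frac{v}{1+Bv},\qquad\lambda(v)=Bz(v)X(v),\\
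S(v,v')=1+(M-A)v+Bv'+MBvv'.
\end{gather*}
The subscript $-$ or $+$ indicates that $(A,B)$ takes its value in the left or right half. We also put $D(u)=1+(M-1)u$ and $\bar u=-u/X(u)$. Direct calculation gives
\begin{equation}\label{mirror}
S_+(u,u')=X(u)X(u')\,S_-(\bar u',\bar u),\qquad z_-(\bar u)=-\frac{u}{D(u)}.
\end{equation}
Let
$$
\Pi=\prod_{1\le i<j\le n}S_+(u_i,u_j),\qquad f_-(u)=\frac{1+P\bar u}{D(u)},\qquad f_+(u)=\frac{X(u)^{l-2}(1+QVu)}{1+Vu}.
$$

\begin{prop}\label{p1}
We have
$$
\mathcal T_r\To\Bigl\langle\Pi\sum_{\substack{e_1>\dots>e_r\ge0\\0\le e_{r+1}<\dots<e_n}}\ \prod_{i\le r}\lambda_-(\bar u_i)^{e_i}f_-(u_i)\prod_{i>r}\lambda_+(u_i)^{e_i}f_+(u_i)\Bigr\rangle.
$$
\end{prop}

\begin{proof}
We construct the chain from right to left. Number the left paths $1,\dots,r$ from top to bottom and the right paths $r+1,\dots,n$ from bottom to top. Path $i$ has the variable $v_i=\bar u_i$ if $i\le r$ and $v_i=u_i$ if $i>r$. Put $\kappa_i=1/D(u_i)$ if $i\le r$ and $\kappa_i=1/(1+Vu_i)$ if $i>r$. For a path with variable $v$, the two edges leaving $(e,c)$ have the \emph{values}
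$$
z(v)^eX(v)^{c-1}\quad\text{(horizontal)},\qquad z(v)^eX(v)^{c-1}v\quad\text{(vertical)}.
$$

We now process the vertices one at a time. We begin with all boundary vertices, and then take the columns of each half from the outside in, each from bottom to top. At any stage, a \emph{partial family} consists of $n$ paths that obey the above rules at the processed vertices and stop on their first edge leaving the processed region. No condition is imposed on the center line. The signed set of this stage is
\begin{equation}\label{stage}
\sum_{\text{partial families}}(\text{weight})\Bigl\langle\Pi\prod_{i=1}^n\kappa_i\cdot(\text{value of the last edge of path }i)\Bigr\rangle.
\end{equation}
A path that leaves the top row upwards contributes a factor $u_i^n$, so its bracket is empty. The same holds for the terms with $e_i\ge n$ in the proposition. Hence, once the boundary vertices are processed, \eqref{stage} is the right-hand side of the proposition.

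\emph{Processing a vertex $(e,c)$.} Put $\omega(v)=z(v)^eX(v)^{c-1}$. The horizontal edge entering the vertex has value $\omega(v)(1+Mv)$. By Rule A, the vertical edge entering it has value $\omega(v)(1+Bv)$. If a single path enters, the two terms of this value are its two continuations, with the correct weights.

Suppose that two paths enter, with variable $v$ from below and $v'$ horizontally. Their edges are adjacent along the border of the processed region. Since paths do not cross, their numbers are consecutive and $v$ belongs to the lower path. We use
$$(1+Bv)(1+Mv')=Av'+S(v',v).$$
The first term is the unique continuation, with weight $A$. The factor of $\Pi$ belonging to the two paths is $S(v,v')$ in the right half. By \eqref{mirror}, it is $S(v,v')$ times a symmetric factor in the left half. The rest of $\Pi$ is symmetric in the two variables, because they are consecutive. Thus the term with $S(v',v)$ is symmetric in them and cancels by Rule B.

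\emph{The center line.} When all vertices are processed, path $i$ ends in some row $h_i$, where $h_1>\dots>h_r$ and $h_{r+1}<\dots<h_n$. By \eqref{mirror}, its bracket has become
\begin{equation}\label{center}
\Bigl\langle\Pi\prod_{i\le r}\frac{(-u_i)^{h_i}}{D(u_i)^{h_i+1}}\prod_{i>r}\frac{u_i^{h_i}}{(1+Vu_i)^{h_i+1}}\Bigr\rangle.
\end{equation}
We show by induction on $n$ that \eqref{center} reduces to one positive element of weight $1$ if the $h_i$ are a permutation of $0,\dots,n-1$, and to $\emptyset$ otherwise. This will complete the proof. The case $n=0$ is trivial. For $n\ge1$, only $h_r$ and $h_{r+1}$ can be zero.

If no $h_i$ is zero, all exponents are positive and \eqref{center} is empty.

If $h_r=h_{r+1}=0$, we use
$$
\frac{S_+(u_r,u_{r+1})}{D(u_r)(1+Vu_{r+1})}=1+\frac{Vu_ru_{r+1}}{D(u_r)(1+Vu_{r+1})}.
$$
The first term cancels by Rule B. In the second term all exponents are positive, so it contributes nothing.

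If exactly one $h_m$ is zero, then $u_m$ must be the variable with exponent $0$. We have $S_+(u_i,0)=D(u_i)$ for $i<m$ and $S_+(0,u_i)=1+Vu_i$ for $i>m$. Each of these factors cancels one denominator. We then remove a factor $-u_i$ for every $i<m$ and a factor $u_i$ for every $i>m$. The resulting sign $(-1)^{m-1}$ cancels the sign of moving $u_m$ to the front. What remains is \eqref{center} in $n-1$ variables, with every $h_i$ decreased by $1$.
\end{proof}

\section{Summing over the positions of the $1$-columns}\label{sum}

We work in one half and omit the subscript $\pm$. Define
$$
y(v)=\frac{BvX(v)}{S(v,v)},\qquad N(v,v')=\frac{S(v,v)S(v',v')}{1-MBvv'}.
$$
Comparing the coefficients of $1,v,v^2$ shows that
$$(1+Bv')S(v,v)-BvX(v)S(v',v')=S(v,v')(1-MBvv').$$
This is equivalent to the factorization
\begin{equation}\label{key}
\lambda(v')S(v,v')=\bigl(y(v')-\lambda(v')y(v)\bigr)N(v,v').
\end{equation}
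Its point is that $N$ is symmetric.

\begin{lem}\label{little}
Let $v_1,\dots,v_s$ be distinct variables belonging to paths of the same half. Write $\lambda_i=\lambda(v_i)$ and $y_i=y(v_i)$, and let $H$ be symmetric in these variables. Then
$$
\Bigl\langle H\sum_{0\le t_1<\dots<t_s}\prod_i\lambda_i^{t_i}\prod_{i<j}S(v_i,v_j)\Bigr\rangle\To\Bigl\langle H\prod_i\frac{y_i^{i-1}}{1-\lambda_i}\prod_{i<j}N(v_i,v_j)\Bigr\rangle.
$$
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Substitute $t_j=t_1+1+t_j'$ for $j\ge2$. The sum becomes the corresponding sum for $v_2,\dots,v_s$ multiplied by
$$(1-\lambda_1\cdots\lambda_s)^{-1}\prod_{j\ge2}\lambda_jS(v_1,v_j),$$
and this factor is symmetric in $v_2,\dots,v_s$. We apply the induction hypothesis, use \eqref{key} for each $j\ge2$, and insert $(1-\lambda_1)/(1-\lambda_1)$. This gives
$$
\Bigl\langle H'\,(1-\lambda_1)\prod_{j\ge2}(y_j-\lambda_jy_1)\prod_{j\ge2}y_j^{j-2}\Bigr\rangle,
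\qquad
H'=\frac{H\prod_{i<j}N(v_i,v_j)}{(1-\lambda_1\cdots\lambda_s)\prod_i(1-\lambda_i)}.
$$
Here $H'$ is symmetric in $v_1,\dots,v_s$.

Expand the first two factors after $H'$, and record the set $K$ of indices $j$ for which $\lambda_j$ is chosen. Term by term,
$$
(1-\lambda_1)\prod_{j\ge2}(y_j-\lambda_jy_1)=y_2\cdots y_s+\sum_{k=1}^s(-1)^ky_1^{k-1}\sum_{|K|=k}\ \prod_{j\in K}\lambda_j\prod_{j\notin K}y_j.
$$
The inner sum is symmetric. For $1\le k\le s-1$, the factors $y_1$ and $y_{k+1}$ both have exponent $k-1$ outside this sum, so the summand cancels by Rule B.

The term $y_2\cdots y_s$ contributes $\langle H'\prod_iy_i^{i-1}\rangle$. The summand $k=s$, after a cyclic renaming of sign $(-1)^{s-1}$, contributes $-\langle H'\lambda_1\cdots\lambda_s\prod_iy_i^{i-1}\rangle$. Together they give a factor $1-\lambda_1\cdots\lambda_s$, which cancels against its inverse in $H'$ by Rule A.
\end{proof}

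We apply the lemma to Proposition~\ref{p1} twice: first to $u_{r+1},\dots,u_n$, and then, using \eqref{mirror}, to $\bar u_r,\dots,\bar u_1$. To write down the result, put
$$E(u,u')=1-MVuu',\qquad F(u,u')=1+M(u+u')+M(M-1)uu'.$$
The identity $1-\lambda(v)=(1-MBv^2)/(1+Bv)$ gives
$$
\frac{f_+(u)}{1-\lambda_+(u)}=\frac{X(u)^{l-2}(1+QVu)}{E(u,u)}=:g_+(u),\qquad
\frac{f_-(u)}{1-\lambda_-(\bar u)}=\frac{X(u)-Pu}{F(u,u)}=:g_-(u).
$$
We obtain
\begin{equation}\label{summed}
\mathcal T_r\To\Bigl\langle H\prod_{i\le r}y_-(\bar u_i)^{r-i}\prod_{i>r}y_+(u_i)^{i-r-1}\Bigr\rangle,
\end{equation}
where
\begin{multline*}
H=\prod_{i\le r}g_-(u_i)\prod_{i>r}g_+(u_i)\prod_{i\le r<j}S_+(u_i,u_j)\\
\times\prod_{i<j\le r}X(u_i)X(u_j)N_-(\bar u_i,\bar u_j)\prod_{r<i<j}N_+(u_i,u_j).
\end{multline*}

\section{Deriving a sum of principal minors}\label{minors}

For $k\ge0$ define
\begin{equation}\label{beta}
\beta_k(u)=\frac{X(u)-Pu}{X(u)^{l-1}(1+QVu)}\Bigl(-\frac{D(u)}{X(u)}\Bigr)^k.
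\end{equation}
We write $[u^j]\beta_k$ for the signed set of its elements of degree $j$, with $u$ deleted from the weights. For $I\subseteq\{0,\dots,n-1\}$ let $I^c$ denote the complement.

\begin{prop}\label{p2}
We have
$$
\mathcal T_r\To\sum_{|I|=r}\ \prod_{k\in I^c}V^k\ \det_{j,k\in I}\bigl([u^j]\beta_k\bigr).
$$
\end{prop}

\begin{proof}
Put $\rho=F/E$. This is symmetric in its two arguments, and $\rho(t,0)=X(t)$. By Rules C and A, we may multiply $H$ in \eqref{summed} by
\begin{equation}\label{insert}
\prod_{i<j}\rho(u_i,u_j)^{-1}\prod_{i=1}^ng_+(u_i)^{-1}
\qquad\text{and by}\qquad
\prod_{i\le r}\Bigl(X(u_i)^{-n}\prod_{j=1}^n\rho(u_i,u_j)\Bigr).
\end{equation}
For the second product we use Rule C once for each $i\le r$, with $t=u_i$. The new $H$ is still symmetric in $u_1,\dots,u_r$ and in $u_{r+1},\dots,u_n$.

Given an element of the bracket, let $I$ be the set of exponents of $u_1,\dots,u_r$. Rename the variables within each of the two blocks so that their exponents increase, and let the renaming act on $H$. Recording the two renamings turns the two products of $y$'s in \eqref{summed} into Vandermonde determinants.

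The bracket is thereby replaced by a sum over $I$. In the summand, the exponents of $u_1,\dots,u_n$ are prescribed to be the elements of $I$ followed by those of $I^c$, each in increasing order, and we take the sign of this shuffle. By Rule D, the two determinants become
$$
\prod_{i<j\le r}\bigl(y_-(\bar u_i)-y_-(\bar u_j)\bigr)\prod_{r<i<j}\bigl(y_+(u_j)-y_+(u_i)\bigr).
$$

In either half we have
$$
\bigl(y(v')-y(v)\bigr)N(v,v')=B(v'-v)\,\frac{1+M(v+v')+M(M-A)vv'}{1-MBvv'}.
$$
Substituting the values of $A$, $B$ and $\bar u$ gives
\begin{align*}
\bigl(y_+(u')-y_+(u)\bigr)N_+(u,u')&=V(u'-u)\,\rho(u,u'),\\
\bigl(y_-(\bar u)-y_-(\bar u')\bigr)X(u)X(u')N_-(\bar u,\bar u')&=(u'-u)\,\rho(u,u')^{-1}.
\end{align*}
We apply these identities to each pair within a block, by Rule A. Together with \eqref{insert}, the total exponent of $\rho(u_i,u_j)$ is as follows:
$$
-1-1+2\ \ (i<j\le r),\qquad-1+1\ \ (i\le r<j),\qquad1-1\ \ (r<i<j).
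$$
So all these factors cancel. The factors depending on a single $u_i$ cancel for $i>r$. For $i\le r$ they combine to $\varphi(u_i)$, where
$$
\varphi(u)=\frac{g_-(u)\rho(u,u)}{g_+(u)X(u)^n}=\frac{X(u)-Pu}{X(u)^{n+l-2}(1+QVu)}.
$$
We are left with
\begin{equation}\label{vander}
\prod_{i\le r}\varphi(u_i)\prod_{i<j\le r}(u_j-u_i)\prod_{i\le r<j}S_+(u_i,u_j)\prod_{r<i<j}V(u_j-u_i).
\end{equation}

Now put $(a_i,b_i)=(X(u_i),-D(u_i))$ for $i\le r$ and $(a_i,b_i)=(1,Vu_i)$ for $i>r$. In all three cases, the factor of \eqref{vander} belonging to the pair $i<j$ equals $a_ib_j-b_ia_j$. Rules A and D therefore turn \eqref{vander} into a single $n\times n$ determinant. Its entry in row $i$ and column $k\in\{0,\dots,n-1\}$ is $\beta_k(u_i)$ for $i\le r$ and $V^ku_i^k$ for $i>r$.

Row $i$ involves only $u_i$, so the prescribed exponents can be extracted row by row. Sorting the rows by these exponents removes the sign of the shuffle. Row $j$ of the resulting matrix is $([u^j]\beta_k)_k$ if $j\in I$, and $(V^k\delta_{j,k})_k$ if $j\in I^c$. The terms of its determinant are exactly those of the summand in the proposition.
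\end{proof}

\section{Interpreting the minors as column strict shifted plane partitions}\label{paths}

We use the standard encoding by lattice paths with north and west steps (see \cite[Section 7]{F}). A row with $j+1$ parts corresponds to a path from $(j,0)$ to $(0,j+l-1)$. The first part is $j+l$, and a west step from $(x,h)$ to $(x-1,h)$ represents a part $h+1$ located $x$ places after the first. This identifies our plane partitions with families of non-intersecting paths, one for each $j$ in a set $I\subseteq\{0,\dots,n-1\}$.

Call $h-x$ the \emph{level} of the point $(x,h)$. Every step raises the level by $1$. Give a west step the weight
\begin{itemize}
\item $QV$ if it is at height $0$;
\item $P$ if it ends at level $d$;
\item $M$ if it is not of these two kinds and ends at level at most $l-1$;
\item $1$ in all other cases.
\end{itemize}
The first two cases exclude each other because $d\ge1$. The family encoding $C$ then has weight $M^{\mu_d(C)}P^{p_d(C)}(QV)^{q(C)}$. Let $\mathcal P_{j,k}$ be the weighted set of paths from $(j,0)$ to $(0,k+l-1)$.

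\begin{lem}\label{entry}
We have $[u^j]\beta_k\To(-1)^{j+k}\mathcal P_{j,k}$.
\end{lem}

\begin{proof}
Put $u=-w$. By Rule A, applied factor by factor, $(-1)^k\beta_k$ becomes
\begin{equation}\label{words}
\frac1{1-QVw}\Bigl(1+\frac{Pw}{1-Mw}\Bigr)\frac1{(1-Mw)^{l-2}}\Bigl(1+\frac w{1-Mw}\Bigr)^k.
\end{equation}
We give a bijection from $\bigsqcup_j\mathcal P_{j,k}$ to \eqref{words} in which $w$ marks the west steps.

The last $k$ steps of a path are those that end above level $l-1$. Suppose that $m$ of them are west steps. The rest of the path consists of a run of west steps at height $0$, a north step, and a word $W$ with $l-2+m$ north steps. The initial run gives the first factor of \eqref{words}.

The step ending at level $d$ is the $(l-d)$-th letter of $W$ from the end, and we move this letter to the end of $W$. If $W$ is too short to have such a letter, then it consists only of north steps and we leave it unchanged. This operation is a bijection on words. Afterwards, a final west step has weight $P$ and all other west steps of $W$ have weight $M$.

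The final run of west steps of $W$ now gives the second factor. The runs preceding the first $l-2$ north steps of $W$ give the third. The remaining $m$ runs are attached, in order, to the $m$ west steps among the last $k$ steps, which gives the fourth factor. All of these steps are reversible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{entry} to the entries in Proposition~\ref{p2}. The signs $(-1)^{j+k}$ multiply to $1$ in every term of a principal minor. The Lindstr\"om--Gessel--Viennot involution \cite{L,GV}, which exchanges the tails of two paths at a canonically chosen intersection, cancels all intersecting families. The non-intersecting families join $(j,0)$ to $(0,j+l-1)$ for each $j\in I$, and so they are positive.

We have thus obtained a chain from $\mathcal T_r$ to the set of plane partitions $C$ with $r$ rows. The sum of the elements of $I$ is the number of parts of $C$ that are not first in their row, which is $\nu(C)+q(C)$. Hence the exponent of $V$ is
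$$\sum_{k\in I^c}k+q(C)=\binom n2-\nu(C).$$
Lemma~\ref{compose} and iteration of $\Psi$ give the bijection, with all five statistics.

It remains to check that it has polynomial steps. Different summands are always treated simultaneously. The chain therefore contains a bounded number of sijections for each vertex of the trapezoid, and polynomially many for the remaining steps. In particular, each of our inductions invokes its hypothesis only once.

An element of an intermediate set consists of a partial family of paths, a bounded number of subsets and permutations, and one term from each of polynomially many factors. Its degree is at most $\binom n2$, so the sequences chosen from geometric series have polynomial length. Each sijection rewrites a bounded expression, moves a term of a sequence, renames variables, or rearranges letters or paths. Each can be computed and inverted in polynomial time, and hence so can $\Psi$.
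\end{proof}

\section{Alternating sign matrices and alternating sign triangles}\label{asm}

Let $\mathcal A_n$ be the set of $n\times n$ alternating sign matrices, weighted by $M^\mu V^{\inv}$. We treat a matrix as a right half whose center line is its left border. The paths now enter through the bottom edges of the $n$ columns. The edge below $(0,c)$ has value $(1+Vu)X(u)^{c-1}$. Hence the proof of Proposition~\ref{p1}, with $r=0$, gives
$$\mathcal A_n\To\Bigl\langle\Pi\prod_{i=1}^nX(u_i)^{i-1}\Bigr\rangle.$$

Put $h=Vu$ and $g=-D(u)/X(u)$, and write $h_i,g_i$ for these expressions in $u_i$. Then $S_+(u_i,u_j)=X(u_i)(h_j-g_i)$, and $h-g$ has constant term $1$. By Rule C we may remove $\prod_iX(u_i)^{n-1}$ and insert $\prod_i(h_i-g_i)$. This gives
\begin{equation}\label{asm1}
\mathcal A_n\To\Bigl\langle\prod_{1\le i\le j\le n}(h_j-g_i)\Bigr\rangle.
\end{equation}

The next lemma is a form of the antisymmetrizer-to-determinant formula of Aigner and Fischer \cite{AF}, who also gave a bijective proof. We include a short proof in terms of our rules. Put $\gamma_k=h^k-g^k$.

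\begin{lem}
Let $H$ be symmetric in $s$ of the variables, say $u_1,\dots,u_s$. Then
$$\Bigl\langle H\prod_{1\le i\le j\le s}(h_j-g_i)\Bigr\rangle\To\Bigl\langle H\prod_{i=1}^s\gamma_i(u_i)\Bigr\rangle.$$
\end{lem}

\begin{proof}
The factor $\prod_{j=1}^s(h_j-g_1)$ is symmetric in $u_2,\dots,u_s$. By induction, the remaining factors may be replaced by $\prod_{j\ge2}\gamma_{j-1}(u_j)$.

The set $\prod_{j=1}^s(h_j-h_1)$ cancels completely, through its first factor, so we may subtract it. With $e_k$ denoting the elementary symmetric polynomials, we get
$$\prod_{j=1}^s(h_j-g_1)\To\sum_{k=1}^s(-1)^{k-1}e_{s-k}(h_1,\dots,h_s)\,\gamma_k(u_1).$$
For $k<s$ the resulting term is symmetric in $u_1$ and $u_{k+1}$, and cancels by Rule B. For $k=s$ a cyclic renaming removes the sign and gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
We may assume $n\ge2$. By \eqref{asm1} and the lemma, $\mathcal A_n\To\langle\prod_i\gamma_i(u_i)\rangle$. For $i=n,n-1,\dots,1$, replace $\gamma_i$ by $\gamma_i+\gamma_{i-1}$. The added term cancels by Rule B if $i\ge2$, and $\gamma_0=1-1$ cancels by itself. Since $1+g=u/X(u)$, Rule A turns the new factor into
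$$(1+Vu)(Vu)^{i-1}-\frac u{X(u)}\,g^{i-1}.$$

For $i\ge2$ this is divisible by $u$. Hence $u_1$ has exponent $0$, and its factor contributes $1$. Delete $u_1$, divide the other factors by $u$, and divide them by $1+Vu$ using Rule C. With $k=i-2\in\{0,\dots,n-2\}$, they become
$$
V^{k+1}u^k+\frac{D(u)}{X(u)^2(1+Vu)}\,g^k=V^{k+1}u^k+\beta_k(u),
$$
where $\beta_k$ is taken at $l=3$ and $P=Q=1$. Expanding the bracket gives
$$
\mathcal A_n\To\sum_{I\subseteq\{0,\dots,n-2\}}V^{n-1-|I|}\prod_{k\in I^c}V^k\ \det_{j,k\in I}\bigl([u^j]\beta_k\bigr),
$$
with the complement taken in $\{0,\dots,n-2\}$.

By Proposition~\ref{p2}, read backwards, this leads to the set of $(n-1,3)$-alternating sign trapezoids $T$ with weight $M^{\mu(T)}V^{\inv(T)+n-1-r(T)}$. Appending the bottom row to $T$ creates no $-1$. It creates one inversion for each of the $n-1-r(T)$ right $1$-columns. So this is the set of alternating sign triangles of order $n$ with weight $M^\mu V^{\inv}$. Lemma~\ref{compose} gives the bijection, and it has polynomial steps by the same argument as before.
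\end{proof}

\end{document}
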